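\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tin}{\mathrm{tree}\textnormal{-}\alpha}
\newcommand{\R}{\mathbb{R}}

\title{A short proof that intersection graphs of fat objects are\\ fractionally tree-independence-number-fragile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galby, Munaro and Yang proved that intersection graphs of fat objects in $\R^d$ are efficiently fractionally tree-independence-number-fragile, and so obtained polynomial-time approximation schemes for many induced subgraph problems on these graphs. We give a short proof of their theorem. It marks each object with at most $d$ integers, deletes the objects with a mark in a given residue class, and eliminates the others from smallest to largest. No hierarchy of cells is built. The bounds also improve: for a $(1-1/r)$-general cover, the number of sets drops from $O(r^d)$ to $O(r)$, and the independence number of the bags from $O(r^{2d})$ to $O(r^d)$.
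\end{abstract}

\section{Introduction}

A standard way to approximate a packing problem is to discard a small part of the input and solve the rest exactly. Hochbaum and Maass~\cite{HM85} did this for objects of equal size, and Baker~\cite{Bak94} for planar graphs. Erlebach, Jansen and Seidel~\cite{EJS05} and Chan~\cite{Cha03} handled fat objects of arbitrary sizes by dynamic programming over a shifted hierarchy of grids.

Galby, Munaro and Yang~\cite{GMY23,GMY24} explained these polynomial-time approximation schemes (PTASes) by a single graph property, \emph{efficient fractional $\tin$-fragility}, which relaxes Dvo\v{r}\'ak's fractional treewidth-fragility~\cite{Dvo16}. It asks for a family of induced subgraphs of bounded tree-independence number such that each vertex lies in almost all of them. Given such a family, PTASes follow from known exact algorithms by averaging. The substantial step is to show that fat objects have the property. The proof in~\cite{GMY24} adapts an argument of Dvo\v{r}\'ak et al.~\cite{DGLTU22} and again builds the decomposition from a hierarchy of grids. This suggests a question.
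\begin{center}
\emph{Can the tree decomposition be obtained just by ordering the objects by size?}
\end{center}
We show that it can, and that this removes most of the proof.

\subsection{Main results}

The theorem we reprove is Result~(C) of~\cite{GMY24}, whose quantitative form appears in Section~6 of that paper. Definitions are in Section~\ref{sec:prelim}. For $r>1$, put
\[
g=g(r)=\left\lceil \frac{1}{1-(1-1/r)^{1/d}}\right\rceil
\qquad\text{and}\qquad f=f(r)=2g.
\]

\begin{theorem}[Galby, Munaro and Yang~\cite{GMY24}]\label{thm:gmy}
Let $G$ be the intersection graph of a $c$-fat collection of objects in $\R^d$, and let $r\ge2$. In linear time one can compute a $(1-1/r)$-general cover $\mathcal C$ of $G$ with at most $(f/2-1)^d$ sets and, for each $C\in\mathcal C$, a tree decomposition of $G[C]$ with at most $|V(G)|+1$ nodes and independence number at most $cf^{2d}$.
\end{theorem}

Remark~\ref{rem:small} treats real values $1<r<2$, which the definition of fragility does not use. We obtain Theorem~\ref{thm:gmy} from the following stronger statement.

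\begin{theorem}\label{thm:main}
Let $G$ be the intersection graph of a $c$-fat collection of objects in $\R^d$, and let $q$ be an odd positive integer. There are sets $C_0,\dots,C_{q-1}\subseteq V(G)$ such that:
\begin{enumerate}[label=\textup{\textbf{(\Alph*)}}]
\item every vertex is missing from at most $d$ of the sets;
\item each $G[C_j]$ has a tree decomposition with $|C_j|+1$ nodes and independence number at most $c(2q)^d$.
\end{enumerate}
The sets and the decompositions can be computed in linear time.
\end{theorem}

\subsection{Overview of the results and organization of the paper}

\emph{Intersection graphs of fat objects.} Section~\ref{sec:fat} proves (A) and (B) from the definitions and deduces Theorem~\ref{thm:gmy}. The construction is plainly polynomial, which is all that efficient fragility requires. A separate, optional argument lowers the exponent $d$ in (B) to $d-1$.

\emph{Running time.} Section~\ref{sec:time} makes the words ``linear time'' precise and proves that part of the statement.

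\emph{PTASes.} Section~\ref{sec:ptas} recalls how Results~(A) and~(B) of~\cite{GMY24} follow from fragility. That deduction is already short, and we claim nothing new for it.

\subsection{Relationship with earlier proofs}

The proof in~\cite{GMY24} sorts the objects into ranks and gives each rank a grid, offset by a geometric sum. It checks that the grids refine one another, arranges their occupied cells into a forest, and verifies the axioms of a tree decomposition geometrically. In our proof the tree and the bags are defined from the graph and an order on its vertices, so the axioms need no geometry. The only geometric work left is to bound the length of an interval.

The ingredients have known sources. Our deletion rule is an arithmetic form of Chan's device of shifting a quadtree diagonally an odd number of times~\cite[Lemma~3.3]{Cha98}, which he applied to fat objects in~\cite{Cha03}. The decomposition attached to a vertex order is the classical elimination tree~\cite{Liu90}. Ordering objects by size is how Dvo\v{r}\'ak, McCarty and Norin~\cite{DMN21} bound strong coloring numbers, which concern paths of bounded length through smaller objects. Our contribution is to combine these: after the deletion, paths of \emph{any} length through smaller objects stay close to where they start, and this makes the tree of cells unnecessary.

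\section{Preliminaries}\label{sec:prelim}

\textbf{Fat objects.} Fix $d\ge2$. All cubes are closed and axis-aligned unless stated otherwise. An \emph{object} is a compact path-connected subset of $\R^d$. Its \emph{projections} onto the $d$ axes are intervals, and its \emph{size} is the largest of their lengths. A finite collection of objects is \emph{$c$-fat} if, for every $\rho$, each cube of side $\rho$ meets at most $c$ pairwise disjoint members of size at least $\rho$. Rescaling preserves this property. For a vertex $v$ of the intersection graph, $O_v$ is its object and $s(v)$ is the size of $O_v$. As is implicit in~\cite{GMY24}, sizes are positive.\footnote{Single points cause no difficulty in Theorem~\ref{thm:main}. Put them in every $C_j$. They come first in the order by size, their bags are cliques, and they add nothing to the union of a connected family that contains an object of positive size.}

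\textbf{Tree decompositions.} For $K\subseteq V(H)$, let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$. A \emph{tree decomposition} of $H$ is a tree with a \emph{bag} $X_t\subseteq V(H)$ at each node $t$, such that (T1)~each vertex is in some bag, (T2)~the ends of each edge share a bag, and (T3)~the nodes whose bags contain any given vertex induce a subtree. Its \emph{independence number} is $\max_t\alpha(H[X_t])$. The least possible value is the \emph{tree-independence number} $\tin(H)$.

\textbf{Fragility.} A \emph{$\beta$-general cover} of $G$ is a nonempty multiset $\mathcal C$ of subsets of $V(G)$ in which each vertex occurs at least $\beta|\mathcal C|$ times. A class is \emph{efficiently fractionally $\tin$-fragile} if, for each positive integer $r$, a polynomial-time algorithm finds for each graph $G$ of the class a $(1-1/r)$-general cover $\mathcal C$, together with tree decompositions of the graphs $G[C]$, $C\in\mathcal C$, whose independence number is bounded in terms of $r$.

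\textbf{Model of computation.} The input is the collection together with the adjacency lists of $G$, and $c$, $d$, $q$, $r$ are constants. As in~\cite{GMY24}, finding a projection or testing two objects for intersection takes constant time. So do real arithmetic, floors and logarithms, which are needed there to compute ranks.

\section{Intersection graphs of fat objects}\label{sec:fat}

We first describe the idea for disks. Eliminate the disks from smallest to largest. The bag of a disk $v$ then consists of $v$ and the larger disks that touch the cluster of smaller disks attached to $v$. If this cluster is not much wider than $v$, few disjoint larger disks can touch it. So it is enough to break all long chains of small disks, and this can be done on each axis separately.

Let $H$ be a graph with a linear order $\prec$ on its vertices. For $v\in V(H)$, let $K_v$ be the vertex set of the component containing $v$ in $H[\{u:u\preceq v\}]$, and put
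\[
X_v=\{v\}\cup N(K_v).
\]
Every vertex of $N(K_v)$ comes after $v$. Let the \emph{parent} $p(v)$ be the first of them. If there is none, let $p(v)$ be an extra node $\bot$, whose bag is empty. Following parents always leads to $\bot$, so this defines a tree $T$ on $V(H)\cup\{\bot\}$.

\begin{lemma}[Folklore]\label{lem:order}
The tree $T$ with the bags $X_v$ is a tree decomposition of $H$.
\end{lemma}

\begin{proof}
We have $v\in X_v$, and $u\in X_v$ for each edge $uv$ with $v\prec u$. This gives (T1) and (T2). For (T3), let $u\in N(K_v)$. Since $p(v)\preceq u$ and $K_v\subseteq K_{p(v)}$, either $u=p(v)$ or $u\in N(K_{p(v)})$. In both cases $u\in X_{p(v)}$. So if we follow parents from any node whose bag contains $u$, we reach the node $u$ through bags containing $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that all sizes are at least $1$. Let $\ell_v$ be the power of two with
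\[
s(v)<\ell_v\le 2s(v).
\]
Each projection of $O_v$ contains at most one multiple of $\ell_v$. Call these integers, of which there are at most $d$, the \emph{marks} of $v$, and define
\[
C_j=\{v\in V(G):\text{no mark of $v$ is congruent to $j$ modulo $q$}\}.
\]
Then (A) holds. For (B), fix $j$, order $C_j$ by nondecreasing size, and apply Lemma~\ref{lem:order} to $H=G[C_j]$.

\begin{claim}\label{claim:cube}
For each $v\in C_j$, the set $U=\bigcup_{u\in K_v}O_u$ lies in a cube of side $2q\,s(v)$.
\end{claim}

Since $q$ is odd, the multiples of $\ell_v$ that are congruent to $j$ modulo $q$ form a single residue class $P$ modulo $q\ell_v$. If $u\in K_v$, then $s(u)\le s(v)$, so $\ell_u$ divides $\ell_v$. An element of $P$ in a projection of $O_u$ would therefore be a mark of $u$, contradicting $u\in C_j$. As $U$ is connected, each of its projections is an interval avoiding $P$, and so has length less than $q\ell_v\le 2q\,s(v)$. This proves the claim.

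Cut the cube into $(2q)^d$ cubes of side $s(v)$. Every object of $X_v$ has size at least $s(v)$ and meets $U$, hence meets one of these cubes. By $c$-fatness, $\alpha(G[X_v])\le c(2q)^d$.

All these sets can be computed in polynomial time from their definitions. Section~\ref{sec:time} gives a linear-time implementation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gmy}]
Apply Theorem~\ref{thm:main} with the least odd $q\ge dr$. By (A), the sets $C_j$ form a $(1-1/r)$-general cover. It remains to compare constants. The definition of $g$ gives $(1+\frac1{g-1})^d\le1+\frac1{r-1}$, so Bernoulli's inequality yields $g-1>d(r-1)\ge dr/2\ge2$. Hence $g\ge4$ and
\[
q<dr+2<2g\le(g-1)^2\le(f/2-1)^d.
\]
Finally $2q<4g\le f^2$, so $c(2q)^d\le cf^{2d}$.
\end{proof}

\begin{remark}\label{rem:small}
The statement in~\cite{GMY24} also allows real $1<r<2$. Its bound $(g-1)^d$ on the number of sets cannot hold throughout this range. For $r$ near $1$ the bound equals $1$, which would give all planar grids bounded tree-independence number. The cover constructed there in fact has $g^d$ sets, and our proof gives this for every $r>1$. Use powers of $g+1$ in place of powers of two, take residues modulo $g$, and forbid a separately chosen residue on each axis. This produces $g^d$ sets, and each vertex is in at least $(g-1)^d\ge(1-1/r)g^d$ of them. Now $\ell_v\le(g+1)s(v)$, so the independence number is at most $c(g(g+1))^d\le cf^{2d}$.
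\end{remark}

The next result is not needed for Theorem~\ref{thm:gmy}. It shows that a different order gives the exponent $d-1$ familiar from Chan's PTAS~\cite{Cha03}. As in that algorithm, the saving comes from counting only objects that meet the walls of a cell.

\begin{proposition}\label{prop:sharp}
The sets in Theorem~\ref{thm:main} can be chosen so that $\tin(G[C_j])\le3dc(2q)^{d-1}$ for every $j$.
\end{proposition}

\begin{proof}
Rescale so that all sizes are at least $q$, define the sets as before, and fix $j$. For $\lambda\in\{1,2,4,\dots\}$, let $W_\lambda$ be the set of points having a coordinate that is a multiple of $\lambda$ congruent to $j$ modulo $q$. This is a grid of spacing $q\lambda$, and $W_{2\lambda}\subseteq W_\lambda$. For $v\in C_j$, the object $O_v$ meets $W_1$ and avoids $W_{\ell_v}$. Let $\lambda_v$ be the largest $\lambda$ for which it meets $W_\lambda$, so that $\lambda_v\le\ell_v/2\le s(v)$. Order $C_j$ by nondecreasing $\lambda_v$ and apply Lemma~\ref{lem:order}.

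Fix $v$ and put $\lambda=\lambda_v$. The objects of $K_v$ avoid $W_{2\lambda}$, so they lie in one open cell $Q$ of that grid. Each object of $X_v$ has size at least $\lambda$ and meets both $Q$ and $W_\lambda$. It is connected and $\partial Q\subseteq W_\lambda$, so it meets $W_\lambda\cap\overline Q$. This set consists of $3d$ cubes of dimension $d-1$ and side $2q\lambda$, and is thus covered by $3d(2q)^{d-1}$ cubes of side $\lambda$. The bound follows from $c$-fatness.
\end{proof}

\section{Running time}\label{sec:time}

Let $G$ have $n$ vertices and $m$ edges. The paper~\cite{GMY24} does not say how bags are stored, and its bags can have total size far larger than $n+m$.\footnote{Take $d=2$, the zero shift, and $z=f/(f-1)$. Use $N$ copies of $[z-1,z]^2$ and the squares $[z+f^{-i},z+2f^{-i}]^2$ for $1\le i\le N^2$. Then $n+m=O(N^2)$ and no square is discarded. Each small square has its own cell, which contains $(z,z)$, so there are $N^2$ bags of size more than $N$.} So ``linear time'' there means either $O(n+m)$ time with the bags given implicitly, or time linear in the input plus the output. We prove both versions.

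The marks, and hence the sets $C_j$, take $O(n)$ time to compute. Sizes can be compared in constant time, with ties broken by index, and no sorting is needed. It remains to apply the next lemma to each $G[C_j]$, with $k=c(2q)^d$.

\begin{lemma}\label{lem:time}
In the setting of Lemma~\ref{lem:order}, let $H$ have $n$ vertices and $m$ edges. Suppose that comparisons and adjacency tests take constant time, and that $\alpha(H[X_v])\le k$ for all $v$, where $k$ is a constant. Then $T$ can be computed in $O(n+m)$ time. Together with $H$, it encodes a tree decomposition of independence number at most $k$, whose bags can be listed in further time linear in $n+m$ plus their total size.
\end{lemma}

\begin{proof}
The parent $p(v)$ is the first $u\succ v$ that lies in the component of $v$ in $H[\{w:w\preceq u\}]$, if there is one. So $p$ depends only on the components of these initial subgraphs. They are preserved by deleting a parallel edge. They are also preserved by a \emph{slide}: if $v\prec x\prec y$ and $vx,vy$ are edges, replace $vy$ by $xy$. Once each vertex $v$ has at most one later neighbor, that neighbor is $p(v)$, so our aim is to reach this state. Throughout, the later neighbors of $v$ lie in the original bag $X_v$, because $x,y\in N(K_v)$ and $x\prec y$ imply $y\in N(K_x)$.

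Keep a list $L_v$ of the later neighbors of $v$, with repetitions. Call an unprocessed vertex \emph{ready} if it is in the list of no unprocessed vertex. The first unprocessed vertex is always ready, and counters maintain the set of ready vertices. Process a ready vertex $v$ as follows, starting with $S=\varnothing$.
\begin{enumerate}
\item While $L_v$ is nonempty, move its $\prec$-first vertex $x$ to $S$. Erase from $L_v$ all other copies of $x$ and all neighbors of $x$ in $H$.
\item If $S\ne\varnothing$, keep only the edge from $v$ to the first vertex $x_0$ of $S$, and append $S\setminus\{x_0\}$ to $L_{x_0}$.
\end{enumerate}
A ready vertex never enters a list again, so every vertex of $L_v$ is unprocessed. Thus, when Step~1 erases a neighbor $y$ of $x$, the edge $xy$ of $H$ is still present, and the erasure is a slide followed by the deletion of a parallel edge. Step~2 consists of slides. Afterwards $v$ has at most one later neighbor, and it never gains another.

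The set $S$ is independent in $H[X_v]$, so Step~1 has at most $k$ rounds. In total the lists receive at most $m+kn$ entries, each examined $O(k)$ times. This proves the bound for $T$.

For each edge $xu$ with $x\prec u$, the proof of Lemma~\ref{lem:order} shows that $u$ is an ancestor of $x$ and belongs to all bags on the path between them. Put $u$ in its own bag and in the bags on these paths only. The resulting bags are subsets of the $X_v$ and satisfy (T1)--(T3). To list them, take each $u$ in turn and put it in its own bag. Then climb from each earlier neighbor of $u$, adding $u$ to the bags visited and stopping at one that already has it.
\end{proof}

\section{PTASes}\label{sec:ptas}

We recall the two problems of~\cite{GMY24}. Fix positive integers $b$ and $h$. Weights are nonnegative rationals.

A $\mathsf{CMSO}_2$ formula $\psi$ is \emph{$h$-near-monotone} if the following holds whenever $G[Y]\models\psi$. There are sets $R_v\subseteq Y$ with $v\in R_v$, for $v\in Y$, such that no vertex is in more than $h$ of them and $G[Y\setminus\bigcup_{v\in X}R_v]\models\psi$ for all $X\subseteq Y$. For such a formula, $(b,h,\psi)$-\textsc{Max Weight Induced Subgraph} asks for a heaviest $Y\subseteq V(G)$ with $G[Y]\models\psi$ and $\omega(G[Y])\le b$, or for a report that none exists.

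In \textsc{Max Weight Independent Packing} we are given weighted connected subgraphs of $G$, each with between $1$ and $h$ vertices. We seek a heaviest subfamily whose members are pairwise disjoint and pairwise non-adjacent.

\begin{theorem}[Lima et al.~\cite{LMM24}; Dallard et al.~\cite{DMS24}]\label{thm:exact}
For fixed $k$, $b$, $h$ and $\psi$, both problems can be solved exactly in polynomial time when $G$ is given with a tree decomposition of independence number at most $k$.
\end{theorem}

\begin{corollary}[Galby, Munaro and Yang~\cite{GMY24}]
Both problems have a PTAS on every efficiently fractionally $\tin$-fragile class. In particular, for fixed $c$ and $d$, they have a PTAS on intersection graphs of $c$-fat collections in $\R^d$, given the collection.
\end{corollary}

\begin{proof}
Compute a $(1-1/r)$-general cover $\mathcal C$ with $r\ge h/\varepsilon$. Solve the problem on each $G[C]$ by Theorem~\ref{thm:exact} and return the best solution found. If $G$ has no feasible solution, none is found.

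Otherwise fix an optimal solution $Y$, and assign a set $D_y$ of at most $h$ vertices to each $y\in Y$. In the first problem let $D_y=\{v:y\in R_v\}$, and in the second let $D_y$ be the vertex set of the subgraph $y$. For every $C$, the set $\{y\in Y:D_y\subseteq C\}$ is feasible in $G[C]$. In the first problem this is because it equals $Y\setminus\bigcup_{v\in Y\setminus C}R_v$. Each $y$ is kept for at least $(1-h/r)|\mathcal C|$ choices of $C$, so some choice keeps a $(1-\varepsilon)$ fraction of the weight. The last assertion follows from Theorem~\ref{thm:gmy}.
\end{proof}

\section{Concluding remarks and open problems}

Our proof uses coordinates only to choose the sets $C_j$ and to confine the clusters $K_v$. The decompositions themselves depend only on the graph and the order by size. We do not know whether the coordinates can be avoided altogether.

\begin{question}
For fixed $c$, $d$ and $r$, can a $(1-1/r)$-general cover of bounded tree-independence number be computed in polynomial time from the intersection graph alone?
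\end{question}

A deletion rule that uses no geometry might also bear on Munaro's conjecture~\cite{Mun26} that every hereditary class whose graphs have balanced separators of strongly sublinear independence number is fractionally $\tin$-fragile.

\end{document}
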